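# The GUE–chiral GUE crossover beyond Gaussian matrices: exact kernels and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa and Kieburg showed that the singular values of $H_1+\mathrm i\mu H_2$, for independent GUE matrices $H_1,H_2$, form a Pfaffian point process. We extend this theorem, with a closed-form kernel, to any unitary ensemble plus a Ginibre matrix and to any complex shift. We then prove that the hard-edge and soft-edge crossovers are universal for Wigner matrices, including real ones. The matrix $H_2$ needs only $2+\varepsilon$ and $3+\varepsilon$ moments respectively, and the exponent 3 is optimal. The same proof gives universality of the complex eigenvalues at weak non-Hermiticity, in the bulk and at the edge, with no smoothness assumption.

## 1. Introduction

### Known results

Let $H_1,H_2$ be independent $N\times N$ Hermitian matrices with entries of variance $1/N$, and put
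$$W=H_1+\mathrm i\mu H_2 .$$

For GUE matrices, Kanazawa and Kieburg [KK1] proved that the singular values of $W$ form a Pfaffian process, whose kernel is a sum of skew-orthogonal polynomials. They computed the hard-edge density in [KK2].

The strongest later results I know are those of Liu and Wang [LW]. They treated a spiked rectangular Gaussian model and found the limiting Pfaffian processes at the hard edge, for $\mu\asymp N^{-1/2}$, and at the soft edge, for $\mu\asymp N^{-1/6}$. All of this concerns unshifted complex Gaussian matrices. I know of no proof of either crossover limit for non-Gaussian or real matrices.

For the complex eigenvalues of Gaussian $W$, the crossover was found in the bulk by Fyodorov, Khoruzhenko and Sommers [FKS1] and at the edge by Bender [Be]; see [FN] for real matrices. Bulk universality for Wigner matrices was predicted in [FKS2]. Osman [Os] proved it, for correlation functions, when the entries are complex and have a sufficiently smooth density. Other non-Gaussian models are treated in [ACV, Am].

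### The finite-$N$ theorem

Let $w\ge0$ be a weight on $\mathbb R$ with finite moments. Let $\pi_j$ be its monic orthogonal polynomials and $h_j$ their squared norms. Put
$$\mathcal N=h_0\cdots h_{N-1},\qquad C(\xi,\xi')=\sum_{j<N}\frac{\pi_j(\xi)\pi_j(\xi')}{h_j},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).$$
Let $H$ be Hermitian with eigenvalue density $(N!\,\mathcal N)^{-1}\Delta(x)^2\prod w(x_i)$. Let $Z$ be an independent matrix of i.i.d. standard complex Gaussians. Fix $t>0$ and $b\in\mathbb R$, and define
$$\mathsf p(x,y)=t^{-1}e^{-(x^2+b^2+y)/t}I_0\big(2\sqrt{(x^2+b^2)y}/t\big),$$
$$\mathcal E(y,y')=\frac12\iint\frac{x'-x}{x'+x}\big[\mathsf p(x,y)\mathsf p(x',y')-\mathsf p(x,y')\mathsf p(x',y)\big]w(x)w(x')\,dx\,dx'.$$
Define a polynomial $\kappa_0$ by
$$\kappa_0(\xi^2+b^2,\xi'^2+b^2)=\frac{\xi'^2-\xi^2}{4\xi\xi'}\big[C(\xi,\xi')C(-\xi,-\xi')-C(\xi,-\xi')C(-\xi,\xi')\big].$$
Obtain $\kappa$ from $\kappa_0$ by applying $e^{-tL}$ in each variable, where $L=y\partial_y^2+\partial_y$.

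If $N$ is odd, adjoin to $(0,\infty)$ a point $*$ of mass one. Extend the kernels antisymmetrically by
$$\mathcal E(y,*)=\int \mathsf p(x,y)w(x)\,dx,\qquad \kappa_0(\xi^2+b^2,*)=C(\xi,-\xi),\qquad \kappa(\cdot,*)=e^{-tL}\kappa_0(\cdot,*).$$

**Theorem 1.** The squared singular values of $H-\mathrm ib+\sqrt t\,Z$ have density
$$(N!\,\mathcal N)^{-1}\Delta(y_1,\dots,y_N)\operatorname{Pf}[\mathcal E(y_i,y_j)],$$
where $y_{N+1}=*$ is included in the Pfaffian if $N$ is odd. They form a Pfaffian process with kernel
$$\begin{pmatrix}\kappa&-\kappa\mathcal E\\ \mathcal E\kappa&-\mathcal E-\mathcal E\kappa\mathcal E\end{pmatrix},\tag{1}$$
where products denote composition of integral kernels.

A real shift can be absorbed in $w$, so every complex shift is covered. The model of [KK1] is the case $w(x)=e^{-Nx^2/(2-2\mu^2)}$, $t=2\mu^2/N$, $b=0$.

### The universality theorem

Now let $H_1,H_2$ be independent Wigner matrices. Their entries on and above the diagonal are independent and centred, and the off-diagonal entries have variance $1/N$. We assume:

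- The entries of $\sqrt NH_1$ have uniformly subexponential tails. Either $H_1$ is real with diagonal variance $2/N$, or it is complex with diagonal variance $1/N$ and its off-diagonal entries have independent real and imaginary parts of equal variance.
- The entries of $\sqrt NH_2$ have uniformly bounded $p$-th moments. For $i\ne j$ we have $N\,\mathbb E(H_2)_{ij}^2=\sigma$, with $\sigma\in\{0,1,-1\}$ fixed. If $H_1$ is complex, then $\sigma=0$.

This gives four symmetry classes. Real elliptic matrices arise for real $H_1$ and $\sigma=-1$.

**Theorem 2.** Fix $k\ge1$, $z\in\mathbb C$ and $\alpha\in[0,\infty)$.

**(a)** Let $p>2$, $N^{1/2}\mu\to\alpha$, $E\in(-2,2)$ and $A=N(W-E)$. The $k$ smallest singular values of $A-z$ and the eigenvalue point process of $A$ converge jointly in law.

**(b)** Let $p>3$ and $N^{1/6}\mu\to\alpha$. If $s_1\ge s_2\ge\cdots$ are the singular values of $W$, then $\big(N^{2/3}(s_j-2-\mu^2)\big)_{j\le k}$ converges in law in $\mathbb R^k$.

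**(c)** Under the hypotheses of (b), the conclusion of (a) holds for $A=N^{2/3}(W-2+\mu^2)$.

The limits depend only on the symmetry class and the stated parameters. In particular they are the same as for Gaussian entries.

Point processes carry the vague topology. Theorem 2 has the following consequences.

1. The case $E=z=0$ of (a) is universality of the GUE–chGUE crossover. The theorem also constructs the crossover limits of the orthogonal extension proposed in [KK1].

2. For complex $H_1$ and $\alpha>0$, rescaling the Gaussian result of [LW] gives
$$\lim_{N\to\infty}\mathbb P\big(N^{2/3}(s_1-2-\mu^2)\le x\big)=F^{(\mathrm{soft})}\big(2^{1/3}\alpha^2;\,2^{2/3}(x+\alpha^4/4)\big),$$
where $F^{(\mathrm{soft})}$ is their unspiked Fredholm Pfaffian. Hence it is a probability distribution function, a point left open in [LW].

3. The eigenvalue statement in (a) proves the prediction of [FKS2] in the sense of convergence in law, including for discrete and real entries. Part (c) shows that Bender's process is universal.

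4. Part (b) is false for every $p<3$ when $\alpha>0$. Give $\sqrt NH_2$ i.i.d. entries with tail $\asymp s^{-p'}$, where $\max(p,2)<p'<3$. Then $s_1\ge\mu\max|(H_2)_{ij}|$, which has order $N^{2/p'-2/3}\to\infty$.

We do not treat $\alpha=\infty$ or quaternion matrices.

**Method.** On the microscopic scale, the resolvent equation $dG=-G\,d\Gamma\,G+\cdots$ is well posed on Hilbert–Schmidt operators, with bounds independent of the dimension. This transfers the local statistics of $H_1$ to $W$. A Lindeberg argument with a smooth cutoff then removes the Gaussian assumption on $H_2$. No local law or least singular value bound for $W$ is needed.

Resolvent flows along characteristics appear in [SW], and the Bernoulli interpolation used below is from [KY2]. The use of the Schur and de Bruijn identities in Section 2 follows [KK1].

## 2. Proof of Theorem 1

The matrix $H-\mathrm ib$ has squared singular values $x_i^2+b^2$. Given $H$, the $y_j$ therefore have the noncentral complex Wishart density [KO]
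$$\frac1{N!}\frac{\Delta(y)}{\Delta(x^2)}\det[\mathsf p(x_i,y_j)].$$
Schur's identity says that $\Delta(x)^2/\Delta(x^2)=\operatorname{Pf}[(x_j-x_i)/(x_j+x_i)]$, with a border of ones in odd size. De Bruijn's formula then gives, for every $m$,
$$\frac1{m!}\int_{\mathbb R^m}\frac{\Delta(x)^2}{\Delta(x^2)}\det[\mathsf p(x_i,y_j)]\prod w(x_i)\,dx=\operatorname{Pf}[\mathcal E(y_i,y_j)],\tag2$$
with $*$ included if $m$ is odd. The poles are harmless: replace $1/(x+x')$ by $(x+x')/((x+x')^2+\varepsilon)$ and use dominated convergence, since the determinant vanishes when $x_i=-x_j$. Taking $m=N$ gives the density.

We use the following result [Ra, Theorem 1.1]. Suppose an even number of points has density proportional to $\det[\varphi_j(y_l)]\operatorname{Pf}[\mathcal E(y_j,y_l)]$. Then they form a Pfaffian process with kernel (1), where $\kappa$ is replaced by
$$\tilde\kappa(y,y')=\sum_{j,l}\varphi_j(y)(M^{-1})_{lj}\varphi_l(y'),\qquad M_{jl}=\iint\varphi_j\,\mathcal E\,\varphi_l .$$
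Take $\varphi_j(y)=y^{j-1}$ for $j\le N$. For odd $N$, let these vanish at $*$ and add $\varphi_{N+1}=1_{\{*\}}$. Since the density integrates to one, $\operatorname{Pf}M=\mathcal N$. It remains to show that $\tilde\kappa=\kappa$.

The Pfaffian cofactor formula, Laplace expansion and de Bruijn's formula give
$$\tilde\kappa(y,y')=\frac1{(N-2)!\,\mathcal N}\int\Delta(y_1,\dots,y_{N-2},y,y')\operatorname{Pf}[\mathcal E(y_i,y_j)]\,dy_1\cdots dy_{N-2}.$$
Insert (2) with $m=N-2$. For a polynomial $f$ we have $\int\mathsf p(x,y)f(y)\,dy=(e^{tL}f)(x^2+b^2)$. Also $e^{tL}$ is unitriangular on polynomials, so applying it in every variable fixes $\Delta$. Hence $(e^{tL}\otimes e^{tL})\tilde\kappa$, evaluated at $(\xi^2+b^2,\xi'^2+b^2)$, equals
$$\frac1{(N-2)!\,\mathcal N}\int\Delta(x^2,\xi^2,\xi'^2)\frac{\Delta(x)^2}{\Delta(x^2)}\prod w(x_i)\,dx .$$
The integrand without the weights is
$$\frac{\xi'^2-\xi^2}{4\xi\xi'}\,\Delta(x,\xi,-\xi)\,\Delta(x,\xi',-\xi').$$
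Expanding Vandermonde determinants in the $\pi_j$ gives, for $l$-tuples $\boldsymbol\xi,\boldsymbol\xi'$,
$$\frac1{(N-l)!\,\mathcal N}\int_{\mathbb R^{N-l}}\Delta(x,\boldsymbol\xi)\Delta(x,\boldsymbol\xi')\prod w(x_i)\,dx=\det[C(\xi_i,\xi'_j)].$$
The case $l=2$ yields $\kappa_0$. For odd $N$ and $y'=*$, the same calculation has $N-1$ integration variables and integrand $\Delta(x,\xi)\Delta(x,-\xi)$. The case $l=1$ then yields $C(\xi,-\xi)$. ∎

## 3. A transfer theorem

Fix $r\ge1$, $\mathbb F\in\{\mathbb R,\mathbb C\}$, $a\in(1/2,1]$ and $p>2/a$.

View an operator $G$ on $\mathbb C^r\otimes\mathbb C^N$ as an array of $r\times r$ blocks $G_{ij}$, with block rows $G_{i\cdot}$ and block columns $G_{\cdot j}$. Extended by zero, it lies in the Hilbert space $\mathcal S$ of Hilbert–Schmidt operators on $\mathbb C^r\otimes\ell^2$. We write $|\cdot|$ for the Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm, and $\operatorname{tr}G=\sum_iG_{ii}\in M_r(\mathbb C)$. Matrices of size $r$ act on the first tensor factor, and those of size $N$ on the second. For $e=\{i,j\}$, let $x_e$ be the matrix that keeps only the blocks $(i,j)$ and $(j,i)$ of $x$.

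Let $u,v\in M_r(\mathbb C)$ depend on $N$ and converge as $N\to\infty$. Let $Z$ have i.i.d. standard Gaussian entries in $\mathbb F$, and put
$$\Gamma=u\otimes Z+v\otimes Z^*,\qquad\mathcal L(m)=umv+vmu .$$

The noise $X$ is a random matrix with the following property.

**(X)** The $X_e$ are independent and centred, with $\mathbb E|X_e|^p\le C$. For off-diagonal $e$, the real covariance matrices of $X_e$ and $\Gamma_e$ agree.

Let $(D,U)$ be independent of $X$. Here $D$ is Hermitian, $U$ is an $N\times N$ unitary matrix over $\mathbb F$, and $U^*DU$ is diagonal. Put $R=(D-\mathrm i)^{-1}$ and assume:

**(D1)** For each $\varepsilon>0$, with probability tending to one, $|R_{ij}|\le N^{-a+\varepsilon}$ and $|R_{i\cdot}|^2\le N^{-1+\varepsilon}$ for all $i,j$.

**(D2)** For some real numbers $m_N$, the pair $(U^*RU,\operatorname{tr}R-m_N)$ converges in law in $\mathcal S\times M_r$ to a pair $(\mathsf r,\mathsf f)$, and $\mathsf r$ has infinite rank almost surely.

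**Theorem 3.** Let $A=D+X+\mathcal L(m_NI_r)$.

(i) If $r=1$, the eigenvalue process of $A$ and the $k$ smallest singular values of $A-z$ converge jointly in law.

(ii) If $v=u^*$, $X=X^*$ and $\lambda_{\max}(D)$ is tight, the $k$ largest eigenvalues of $A$ converge in law in $\mathbb R^k$.

For given $k$ and $z$, the limits depend only on $\mathbb F$, the limit of $(u,v)$, and the law of $(\mathsf r,\mathsf f)$.

### 3.1 Reduction to one resolvent

By Skorokhod representation and independence, we may take $D$ and $U$ deterministic. Then (D1) holds with $N^{o(1)}$ in place of $N^\varepsilon$, and the pair in (D2) converges. In case (ii) we may also assume $\sup_N\lambda_{\max}(D)<\infty$, by first passing to a subsequence along which $\lambda_{\max}(D)$ converges jointly in law. The limit constructed below depends on $D$ only through $(\mathsf r,\mathsf f)$, so the subsequence does not matter.

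Take a large constant $\eta$. Put $\zeta=\mathrm i\eta$ in case (i) and $\zeta=\eta$ in case (ii). Let $G_0=(D-\zeta)^{-1}$, so that $\|G_0\|\le2/\eta$. The identities
$$G_0=R+(\zeta-\mathrm i)RG_0=R+(\zeta-\mathrm i)R^2+(\zeta-\mathrm i)^2RG_0R$$
and normality give
$$|(G_0)_{ij}|\le N^{-a+o(1)},\qquad|(G_0)_{i\cdot}|^2=|(G_0)_{\cdot i}|^2\le N^{-1+o(1)}.\tag3$$
The map $(d-\mathrm i)^{-1}\mapsto(d-\zeta)^{-1}$ is Lipschitz for $|d-\zeta|\ge1$. Together with the first identity, this gives limits
$$U^*G_0U\to g\ \text{ in }\mathcal S,\qquad\Xi_N:=\zeta-\mathcal L(\operatorname{tr}G_0-m_N)\to\Xi .$$

Put $\delta=|g|$. As $\eta\to\infty$, we have $\delta\to0$ by dominated convergence. We also have $\eta\delta\to\infty$, because $\mathsf r$ has infinite rank. Hence $\|g\|/\delta\to0$.

Set $K=D-\zeta+\mathcal L(\operatorname{tr}G_0)$, so that $K+X=A-\Xi_N$. Call a matrix *admissible* if it is invertible in case (i), or negative definite in case (ii).

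**Proposition 4.** There is a random $\hat g\in\mathcal S$, whose law depends only on $g$, $\mathbb F$ and $\lim(u,v)$, such that $\mathbb E|\hat g-g|^2\le C\delta^4$ and
$$\liminf_{N\to\infty}\mathbb P\big(K+X\text{ is admissible and }U^*(K+X)^{-1}U\in O\big)\ge\mathbb P(\hat g\in O)-C\delta^2$$
for every open $O\subset\mathcal S$. The constant $C$ does not depend on $\eta$.

We prove this in the next two subsections.

### 3.2 Gaussian noise

Let $Z_t$, $0\le t\le1$, be an infinite matrix of independent standard Brownian motions in $\mathbb F$, and let $\Gamma_t=u\otimes Z_t+v\otimes Z_t^*$. On $\mathcal S\times M_r$ consider
$$dG=\theta\,G(-d\Gamma_t+B\,dt)G,\qquad dn=\theta\operatorname{tr}\big[G(-d\Gamma_t+B\,dt)G\big],\qquad n_0=0,\tag4$$
where
$$B=\mathcal L(n)+1_{\mathbb F=\mathbb R}\,(uG^{\mathsf t}u+vG^{\mathsf t}v),\qquad(G^{\mathsf t})_{ij}=G_{ji}.$$
Here $\theta$ is a Lipschitz function of the norm of $(G,n)$. It equals 1 on the unit ball and 0 outside the ball of radius 2.

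When $r=1$, we have $\mathbb E|PZ_1Q|^2=|P|^2|Q|^2$ and $\mathbb E|\operatorname{Tr}PZ_1Q|^2=|QP|^2$. Applying this to each component gives, for $P,Q\in\mathcal S$,
$$\mathbb E|P\Gamma_1Q|^2+\mathbb E|\operatorname{tr}P\Gamma_1Q|^2\le C|P|^2|Q|^2.\tag5$$
Also $|PBQ|+|\operatorname{tr}PBQ|\le C|P|\,\|B\|\,|Q|$ and $\|B\|\le C(|n|+|G|)$.

The drift and diffusion coefficients of (4) are therefore globally Lipschitz in $(G,n)$, the latter in the Hilbert–Schmidt norm required for cylindrical noise. They are also Lipschitz in $(u,v)$ on bounded sets. By Picard iteration and Gronwall's lemma [DZ, Chapter 7], (4) has a unique solution, which depends continuously in $L^2$ on the initial value and on $(u,v)$.

Let $G_t$ be the solution started from $G_0$. It stays in the $N\times N$ corner. Let $\hat g$ be the time-one value of the solution started from $g$, with the limiting $u,v$. Equation (4) is invariant in law under conjugation by $U$, so
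$$U^*G_1U\to\hat g\quad\text{in law}.\tag6$$

**Moment bounds.** The equation for a column of $G$ is linear in that column, with bounded coefficients by (5) and the cutoff. The same holds for a row and for $G$ itself. The Burkholder–Davis–Gundy and Gronwall inequalities give, for every $q\ge2$,
$$\mathbb E\sup_t|V_t|^q\le C_q|V_0|^q\qquad\text{for }V=G,\ G_{i\cdot},\ G_{\cdot j}.\tag7$$
Since $dG_{ij}=\theta\,G_{i\cdot}(-d\Gamma_t+B\,dt)G_{\cdot j}$, it follows that
$$\mathbb E|(G_1-G_0)_{ij}|^q\le C_q|(G_0)_{i\cdot}|^q|(G_0)_{\cdot j}|^q.\tag8$$
In the same way, $\mathbb E|\hat g-g|^2\le C\delta^4$ and $\mathbb E\sup_t|n_t|^2\le C|G_0|^4$. So the exit time $\tau$ of $(G_t,n_t)$ from the open unit ball satisfies
$$\limsup_N\mathbb P(\tau\le1)\le C\delta^2.\tag9$$

**Identification.** Restrict $\Gamma_t$ to the $N\times N$ corner. Then
$$d\Gamma_t\,G\,d\Gamma_t=\big[\mathcal L(\operatorname{tr}G)+1_{\mathbb F=\mathbb R}(uG^{\mathsf t}u+vG^{\mathsf t}v)\big]dt.$$
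Put $A_t=D-\zeta+\Gamma_t+t\mathcal L(\operatorname{tr}G_0)$. By Itô's formula, $(A_t^{-1},\operatorname{tr}A_t^{-1}-\operatorname{tr}G_0)$ solves (4) until it leaves the unit ball. It must leave the ball before $A_t$ becomes singular. By uniqueness, $G_t=A_t^{-1}$ for $t\le\tau$.

In case (ii), $A_t$ is Hermitian, starts negative definite, and stays invertible up to $\tau$. Thus in both cases
$$\tau>1\quad\Longrightarrow\quad K+\Gamma_1\text{ is admissible, with inverse }G_1.\tag{10}$$

### 3.3 General noise

Since $2a>1$ and $pa>2$, we can fix $\varepsilon>0$ so small that $T=N^{a-2\varepsilon}$ satisfies
$$N^{1+2\varepsilon}T^{-2}+N^2T^{-p}\to0.\tag{11}$$
Put $\gamma=N^{-a+\varepsilon}$ and $\rho=N^{-1+\varepsilon}$. Then $\rho\le\gamma$ and $\gamma T=N^{-\varepsilon}$. Fix an integer $q\ge6/\varepsilon$.

Let $x$ range over all matrices in case (i), and over Hermitian matrices in case (ii). Write $G=G(x)=(K+x)^{-1}$. Let $(y_\nu)$ list the at most $3N^2$ quantities
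$$|G_{ij}|^2/\gamma^2,\qquad|G_{i\cdot}|^2/\rho,\qquad|G_{\cdot i}|^2/\rho,$$
and let $i(\nu)$ be the index $i$ appearing in $y_\nu$. Put $S=\sum_\nu y_\nu^q$, with $S=\infty$ if $K+x$ is singular.

Let $\chi$ be smooth, with values in $[0,1]$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Let $\phi:\mathcal S\to[0,1]$ have three bounded continuous derivatives. Define
$$F(x)=\phi(U^*GU)\,\chi(S)\quad\text{if }K+x\text{ is admissible},\qquad F(x)=0\quad\text{otherwise}.$$
The function $F$ is $C^3$ everywhere, because $S\to\infty$ at the boundary of the admissible set. Write $\partial_e^l$ for any $l$-th derivative in unit directions supported on $e$.

**Lemma 5.** For large $N$ and every $x$, there are numbers $b_e(x)\le C/T$ with $\sum_eb_e(x)\le CN^{1+2\varepsilon}$ such that
$$|\partial_e^lF(x+h)|\le b_e(x)\,T^{1-l}\qquad(l=1,2,3)$$
whenever $h=h_e$ and $|h|\le2T$.

*Proof.* We first record a stability property. Suppose all $y_\nu(x)\le2$. Using $e$ as a subscript for its set of indices, we have
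$$G(x+h)-G(x)=-G_{\cdot e}(1+hG_{ee})^{-1}h\,G_{e\cdot},\qquad\|hG_{ee}\|\le CN^{-\varepsilon}.$$
So on passing from $x$ to $x+h$, each $y_\nu$ changes by at most $CN^{-\varepsilon}$. Moreover $w_{e,i}:=|G_{ie}|+|G_{ei}|$ at most doubles.

If $S(x+h)>1$ for all $e$ and all allowed $h$, take $b_e=0$. Otherwise, apply stability from one point $x+h$ with $S\le1$ to $x$, and then from $x$ to all the other points. We obtain numbers $\bar y_\nu\le2$ that bound $y_\nu(x+h)$ simultaneously for all $e$ and $h$. They satisfy $\sum_\nu\bar y_\nu^q\le C(1+N^{2-q\varepsilon})\le C$. By Hölder's inequality,
$$\sum_\nu\bar y_\nu^{\,q-3}\le CN^{6/q}\le CN^\varepsilon.$$

The derivative $\partial_e^lG$ is a sum of $l!$ products $\pm G_{\cdot e}h_1G_{ee}\cdots h_lG_{e\cdot}$. Therefore, at $x+h$,
$$|\partial_e^lG|\le C\rho\gamma^{l-1},\qquad|\partial_e^ly_\nu|\le Cw_{e,i(\nu)}(x)\,\gamma^{l-1}.$$
Since $w_{e,i}\le C\gamma$, we get
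$$|\partial_e^lS|\le C\sigma_e\gamma^{l-1},\qquad\sigma_e:=\sum_\nu\bar y_\nu^{\,q-3}w_{e,i(\nu)}(x)\le CN^\varepsilon\gamma=C/T.$$
For each $i$, Cauchy–Schwarz gives $\sum_ew_{e,i}(x)\le CN\sqrt{N\rho}$. Hence $\sum_e\sigma_e\le CN^{1+2\varepsilon}$. The chain rule now gives the lemma with $b_e=C(\rho+\sigma_e)$. ∎

**Replacement.** For $s\in[0,1]$, form $Y$ by choosing, independently for each $e$, $Y_e=X_e$ with probability $s$ and $Y_e=\Gamma_e$ otherwise. With $Y^{(e)}=Y-Y_e$,
$$\frac d{ds}\mathbb EF(Y)=\sum_e\mathbb E\big[F(Y^{(e)}+X_e)-F(Y^{(e)}+\Gamma_e)\big].\tag{12}$$

Let $M_e$ be the supremum of $|\partial_e^3F(Y^{(e)}+h)|$ over all directions and all $h=h_e$ with $|h|\le T$. It is independent of $Y_e$. The event $|Y_e|\le T$ has probability at least $1/2$, and on it $M_e\le b_e(Y)T^{-2}$. Hence
$$\sum_e\mathbb EM_e\le CN^{1+2\varepsilon}T^{-2}.$$

Expand $F(Y^{(e)}+h)$ to second order in $h$. For $|h|\le T$ the remainder is at most $CM_e|h|^3$. For $|h|>T$ it is at most $C|h|^2/T^2$, because $|\partial_e^lF|\le CT^{-l}$ everywhere. So for $h=X_e$ or $h=\Gamma_e$, the expected remainder is at most
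$$C(1+T^{3-p})\,\mathbb EM_e+CT^{-p}.$$
The expected Taylor polynomials cancel in (12) for off-diagonal $e$. The diagonal ones contribute at most $CNT^{-2}$ in total. Since $N^{1+2\varepsilon}T\le N^2$, the derivative (12) is bounded by a constant times the expression in (11). Therefore
$$\mathbb EF(X)-\mathbb EF(\Gamma)\to0.$$

**Proof of Proposition 4.** By (3), (7), (8) and Markov's inequality, with probability $1-o(1)$ all the $y_\nu$ formed from $G_1$ are at most $N^{-\varepsilon/2}$. On that event $S\le3/N$. Using (6), (9) and (10), we conclude that
$$\liminf_N\mathbb EF(X)\ge\mathbb E\phi(\hat g)-C\delta^2,$$
where $C$ is the constant in (9).

Given an open set $O$, choose a compact subset that carries almost all of $\mathbb P(\hat g\in O)$. Combining finitely many smooth radial bump functions, we can take $\phi\le1_O$ equal to 1 on that subset. The proposition follows. ∎

### 3.4 Proof of Theorem 3

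On the admissible event put $G=U^*(A-\Xi_N)^{-1}U$. We express each statistic as a continuous function of $(G,\Xi_N)$ that does not depend on $N$.

*Eigenvalues in (i).* They are $\Xi_N+1/\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $G$ with algebraic multiplicity. By continuity of Riesz projections, this defines a continuous map from $\mathcal S\times\mathbb C$ to locally finite point configurations.

*Singular values in (i).* Put $c=\Xi_N-z$ and $Q=G^*G+(1+cG)^*(1+cG)$. For every operator $G$ we have $Q\ge(1+|c|^2)^{-1}$. Thus $GQ^{-1}G^*$ is norm-continuous and has the same rank as $G$. For our $G$,
$$GQ^{-1}G^*=U^*\big(1+(A-z)^*(A-z)\big)^{-1}U.$$
Its $k$ largest eigenvalues determine the $k$ smallest singular values of $A-z$. The resulting map is continuous wherever $\operatorname{rank}G\ge k$.

*Largest eigenvalues in (ii).* Put $c=\|\Xi_N\|$, so that $c-\Xi_N\ge0$. Let $P$ be the nonnegative operator nearest to $-G$ in $\mathcal S$. It is a 1-Lipschitz function of $G$, and it equals $-G$ when $G\le0$. For our $G$,
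$$P^{1/2}\big(1+P^{1/2}(c-\Xi_N)P^{1/2}\big)^{-1}P^{1/2}=U^*(c-A)^{-1}U,$$
and $c-A$ is positive definite. This determines the $k$ largest eigenvalues of $A$, continuously wherever $\operatorname{rank}P\ge k$.

The squared distance from $g$ to the operators of rank less than $k$ is at least $\delta^2-k\|g\|^2$, which exceeds $\delta^2/2$ for large $\eta$. So the rank conditions hold on the ball $|G-g|<\delta/2$. By Proposition 4, $\hat g$ lies in this ball with probability at least $1-C\delta^2$.

Let $\Sigma_N$ be the statistic in question. Let $\nu_\eta$ be the law of the corresponding function of $(\hat g,\Xi)$, with an arbitrary fixed value off the ball. Proposition 4 and $\Xi_N\to\Xi$ give
$$\liminf_N\mathbb P(\Sigma_N\in O)\ge\nu_\eta(O)-C\delta^2\qquad\text{for every open }O.$$
Take a finite family of small balls covering almost all of $\nu_\eta$, and apply this inequality to all their unions. It follows that the Prokhorov distance from the law of $\Sigma_N$ to $\nu_\eta$ has $\limsup$ at most $C\delta^2$.

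Now let $\eta\to\infty$, so that $\delta\to0$. The laws of $\Sigma_N$ form a Cauchy sequence, and their limit is $\lim_\eta\nu_\eta$. This limit depends only on the stated data. ∎

## 4. Proof of Theorem 2

### 4.1 Known results on Wigner matrices

Put $\mathcal R(z)=(H_1-z)^{-1}$ and $s(z)=N^{-1}\operatorname{Tr}\mathcal R(z)$. Let $m(z)$ be the Stieltjes transform of the semicircle law. We write $\xi\prec\psi$ if, for all $\varepsilon,L>0$ and large $N$, we have $\mathbb P(|\xi|>N^\varepsilon\psi)\le N^{-L}$.

**(W1) Local law** ([EYY]; see [BK, Section 10] for the smallest scales). For $|z|\le5$ and $\operatorname{Im}z\ge1/N$,
$$\mathcal R_{ij}-m\delta_{ij}\prec\sqrt{\frac{\operatorname{Im}m}{N\operatorname{Im}z}}+\frac1{N\operatorname{Im}z}.$$

**(W2) Bulk** [BEYY, Theorem 2.2]. The correlation functions of the eigenvalues of $N(H_1-E)$ converge vaguely to those of the GOE or GUE sine process, locally uniformly in $E\in(-2,2)$. Hence the point process converges in law.

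**(W3) Edges** [KY1, Theorem 1.6]. On the scale $N^{-2/3}$, any fixed number of largest and smallest eigenvalues have asymptotically the same joint law as for GOE or GUE.

In the real case these theorems are applied to $(1+1/N)^{-1/2}H_1$, which does not affect the conclusions.

The Gaussian joint limit in (W3) exists by [RRV, Sections 5–6]. That paper deduces convergence of the top eigenvalues of the tridiagonal model, pathwise, from convergence of the summed diagonal and off-diagonal noises to independent Brownian motions. Passing from $H_1$ to $-H_1$ only reverses the sign of the diagonal, up to conjugation. So the argument applies to both edges on one probability space.

### 4.2 The trace on the microscopic scale

Take either $a=1$ and $|E|<2$, or $a=2/3$ and $E=2$. Put $\psi=N^{a-1}$. We need a bound on $s-m$ with no factor $N^\varepsilon$. We include a short loop-equation proof in the style of [BMP].

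**Lemma 6.** For large fixed $\eta$ and $z=E+\mathrm i\eta N^{-a}$,
$$\limsup_N\psi^{-2}\,\mathbb E|s(z)-m(z)|^2\le C\eta^{-2}.$$

*Proof.* Put $h=|m-1/m|=|z^2-4|^{1/2}$. For large $N$ we have $c\psi\le h\le C_\eta\psi$ and $ch\le\operatorname{Im}m\le h$, with $c$ independent of $\eta\ge1$. Define
$$P=1+zs+s^2=(s-m)(s-1/m),\qquad P'=z+2s.$$
By (W1), $\mathcal R_{ij}-m\delta_{ij}\prec\psi$. Hence $P\prec\psi^2$ and $P'\prec\psi$.

Let $\partial$ denote a derivative in the real or imaginary part of $(H_1)_{ij}$. The Ward identity gives $N^{-1}(\mathcal R^2)_{kl}\prec\psi^2$. Therefore $\partial s,\partial^2s\prec\psi^2$ and $\partial P,\partial^2P\prec\psi^3$. For $i\ne j$, every term of $\partial^2\mathcal R_{ji}$ contains an off-diagonal entry of $\mathcal R$. Thus
$$\partial^2(\mathcal R_{ji}\bar P)\prec\psi^3\quad(i\ne j),\qquad\partial^2(\mathcal R_{ii}\bar P)\prec\psi^2.$$
By the resolvent identity, these bounds persist when $(H_1)_{ij}$ is multiplied by any number in $[0,1]$.

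Now write $1+zs=N^{-1}\sum_{i,j}(H_1)_{ij}\mathcal R_{ji}$, and Taylor expand $\mathcal R_{ji}\bar P$ in $(H_1)_{ij}$. With $\beta=1$ in the real case and $\beta=2$ in the complex case, this gives
$$\mathbb E|P|^2=-\frac{2/\beta-1}{N^2}\,\mathbb E\big[\bar P\operatorname{Tr}\mathcal R^2\big]-\frac{2}{\beta N^3}\,\mathbb E\big[\overline{P'}\operatorname{Tr}\mathcal R\mathcal R^{*2}\big]+\mathrm{Err}.$$
The error satisfies $|\mathrm{Err}|\le N^{o(1)}(N^{-1/2}\psi^3+N^{-3/2}\psi^2)=o(\psi^4)$, since $\psi\ge N^{-1/3}$.

Put $x=|s-m|$ and $y=|s-1/m|$. Since $\operatorname{Im}(1/m)\le-\operatorname{Im}m$, we have $y\ge\operatorname{Im}s+ch$. In particular $|P'|\le2y+h\le Cy$. Also
$$N^{-2}\operatorname{Tr}\mathcal R\mathcal R^*=(\psi/\eta)\operatorname{Im}s,\qquad N^{-1}\|\mathcal R\|\le\psi/\eta.$$
Hence $\mathbb Ex^2y^2\le C\,\mathbb E\big[xy^2\psi/\eta+y^2\psi^2/\eta^2\big]+o(\psi^4)$. Young's inequality and $ch\le y\le x+h$ now give
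$$c^2h^2\,\mathbb Ex^2\le C(\psi/\eta)^2(\mathbb Ex^2+h^2)+o(\psi^4).$$
Since $h\ge c\psi$, the term $\mathbb Ex^2$ on the right can be absorbed for large $\eta$. ∎

### 4.3 Verification of (D1) and (D2)

Let $D=N^a(H_1-E)$. By (W1), we have $R_{ij}\prec N^{-a}$ and $|R_{i\cdot}|^2=\operatorname{Im}R_{ii}\prec N^{-a}\psi=N^{-1}$. This is (D1).

List the eigenvalues $d_j$ of $D$ by increasing modulus in the bulk, and from the top at the edge. Let $U$ be the corresponding eigenbasis, chosen real if $H_1$ is real. By (W2) and (W3), any finite number of the $d_j$ converge jointly in law to finite, universal limits. These limits tend to infinity in modulus as $j\to\infty$.

Put $f_N(\zeta)=\sum_j(d_j-\zeta)^{-1}=\psi^{-1}s(E+\zeta N^{-a})$. In the bulk take $m_N=0$ and $c_\eta=m(E+\mathrm i0)$. At the edge take $m_N=-N^{1/3}$ and $c_\eta=\sqrt{\mathrm i\eta}$. Lemma 6 and the expansion $m(2+x)=-1+\sqrt x+O(x)$ give
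$$\limsup_N\mathbb E|f_N(\mathrm i\eta)-m_N-c_\eta|^2\le C\eta^{-2}.\tag{13}$$
Consequently
$$\limsup_N\mathbb E\sum_{|d_j|\ge\eta}d_j^{-2}\le\frac2\eta\limsup_N\mathbb E\operatorname{Im}f_N(\mathrm i\eta)\le C\eta^{-1/2}.$$
So the sequence $((d_j-\mathrm i)^{-1})_j$ converges in law in $\ell^2$, and its limit has infinitely many nonzero terms.

For fixed $\eta$, the difference
$$f_N(\mathrm i)-f_N(\mathrm i\eta)=\mathrm i(1-\eta)\sum_j(d_j-\mathrm i)^{-1}(d_j-\mathrm i\eta)^{-1}$$
is a continuous function of this sequence. Letting $\eta\to\infty$ in (13) shows that $f_N(\mathrm i)-m_N$ converges jointly with the sequence. Its limit is determined by the limiting point process. This proves (D2), with a universal limit.

The same argument applies with $r=2$ to
$$D=N^{2/3}\operatorname{diag}(H_1-2,\,-H_1-2),\qquad m_N=-N^{1/3}.\tag{14}$$
Here we list the eigenvectors of $H_1$ alternately from the top and the bottom. We apply the estimates to both $H_1$ and $-H_1$, and use the joint convergence in (W3). That convergence also shows that $\lambda_{\max}(D)$ is tight.

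### 4.4 Conclusion

For $\sigma=0,1,-1$, take $(\mathbb F,\omega)=(\mathbb C,1),(\mathbb R,1),(\mathbb R,\mathrm i)$ respectively. Off the diagonal, $\sqrt NH_2$ has the same covariance as $(\omega Z+\bar\omega Z^*)/\sqrt2$. Put $\alpha_N=N^{a-1/2}\mu$, so that $\alpha_N\to\alpha$. The condition $p>2/a$ reads $p>2$ for $a=1$, and $p>3$ for $a=2/3$.

*Parts (a) and (c).* Take $r=1$, $D=N^a(H_1-E)$ and
$$X=\mathrm i\alpha_N\sqrt NH_2,\qquad u=\mathrm i\alpha_N\omega/\sqrt2,\qquad v=\mathrm i\alpha_N\bar\omega/\sqrt2.$$
Then $\mathcal L(1)=-\alpha_N^2$. The matrix $A$ of Theorem 3 is $N(W-E)$ in the bulk and $N^{2/3}(W-2+\mu^2)$ at the edge. Apply Theorem 3(i).

*Part (b).* The singular values of $W$ are the $N$ largest eigenvalues of $\begin{pmatrix}0&W\\W^*&0\end{pmatrix}$. This matrix is unitarily equivalent to
$$\mathcal H=\begin{pmatrix}H_1&\mu H_2\\\mu H_2&-H_1\end{pmatrix}.$$
Take $D$ as in (14). With $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, put
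$$X=\alpha_NJ\otimes\sqrt NH_2,\qquad u=v^*=\alpha_N\omega J/\sqrt2.$$
Then $\mathcal L(I_2)=\alpha_N^2I_2$, so $A=N^{2/3}(\mathcal H-2-\mu^2)$. Apply Theorem 3(ii).

In every case, the data that determine the limit in Theorem 3 depend only on the symmetry class, $\alpha$ and $E$. ∎
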